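\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={5.8in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eff}{\nu_{\mathrm{eff}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

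\title{The Landau-Lifshitz Navier-Stokes equations in dimension $d\ge3$:
Triviality of the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the ultraviolet regularization can be removed from the
Landau-Lifshitz Navier-Stokes equations on $\TT^d$, $d\ge3$, in thermal
equilibrium, and we give a negative answer for two standard regularizations.
If the nonlinearity is smoothed by any compactly supported radial mollifier,
then at fixed viscosity and coupling the solutions converge to zero as
space-time distributions. If the coupling may depend on the mollification
scale, the only other limits solve a linear equation. For the hyperviscous
regularization we let the viscosity, which may be zero, and the coupling
depend on the regularization in an arbitrary way. We prove that every limit is
Gaussian, and we determine the order of its viscosity uniformly in all
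parameters. For the Galerkin truncation we show that zero is the only possible
limit in probability.
\end{abstract}

\section{Introduction}

The Navier-Stokes equation describes a fluid whose thermal agitation can be
ignored. Landau and Lifshitz~\cite{LL87} took this agitation into account by
adding a random stress. After normalizing the temperature, their equation for
an incompressible fluid reads (see~\cite[Section~6.2]{JP24})
\begin{equation}\label{eq:LLNS}
 \partial_tu=\nu\Delta u-\lambda\,\Pi\dv(u\otimes u)
 +\sqrt{2\nu}\,(-\Delta)^{\frac12}\Pi\xi,\qquad \nabla\cdot u=0,
\end{equation}
where $\Pi$ is the Leray projection and $\xi$ is a vector-valued space-time
white noise. We work on the torus $\TT^d$ with $d\ge3$. Formally,
\eqref{eq:LLNS} preserves the law $\mu$ of the divergence-free and mean-free
white noise, and all our solutions start from $\mu$.

Equation~\eqref{eq:LLNS} is supercritical, and it is an old question whether
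it can be given a meaning. Jin and Perkowski~\cite{JP24} expect that it
cannot. The same view is held in physics, where the equation is always used
with a cutoff~\cite{FNS77,BGME22,HRRS26}. The known results on equilibrium
fluctuations concern a frequency cutoff $N$ together with a coupling that
vanishes like $N^{1-d/2}$. In this regime \cite{JP24} proves tightness and
shows that the nonlinearity contributes to the limit. Kotitsas, Romito, Yang
and Zhu~\cite{KRYZ25} then identified the limit as a linear equation with a
larger viscosity, following the work of Cannizzaro, Gubinelli and
Toninelli~\cite{CGT24} on the Burgers equation. In these results the Reynolds
number at the scale of the cutoff stays fixed. They do not apply to
\eqref{eq:LLNS} with fixed $\lambda$, where this number diverges, and they do
not exclude that another tuning of $\nu$ and $\lambda$ leads to an interacting
limit. For the $\phi^4$ model the corresponding question is answered by the
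triviality theorems of~\cite{Aiz82,Fro82,ADC21}. Our aim is to prove theorems
of this type for~\eqref{eq:LLNS}.

For $\bar\nu\in[0,\infty)$ let $U^{\bar\nu}$ be the stationary Gaussian
solution to
\[
 \partial_tU=\bar\nu\Delta U+\sqrt{2\bar\nu}\,(-\Delta)^{\frac12}\Pi\xi,
 \qquad U_0\sim\mu,
\]
and let $U^\infty$ consist of independent copies of $\mu$, one for each time.
Convergence to $U^{\bar\nu}$ will mean convergence of the finite-dimensional
distributions. We say that a sequence $(u^N)$ \emph{collapses} if
\begin{equation}\label{eq:collapse}
 \lim_{N\to\infty}\EE\Big[\Big|\int_0^tF(u^N_s)\,ds-t\int F\,d\mu\Big|^2\Big]=0
 \qquad\text{for all }t>0,\ F\in L^2(\mu).
\end{equation}
Taking $F$ linear, we see that $u^N$ then converges to zero as a space-time
distribution. As $u^N_t\sim\mu$ for all $t$, no subsequence converges in law
in $C(\RR_+,\mathcal S')$.

We first consider the mollified equation
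\begin{equation}\label{eq:moll}
 \partial_tu^N=\nu_N\Delta u^N
 -\lambda_N\,\rho^N*\Pi\dv\big((\rho^N*u^N)^{\otimes2}\big)
 +\sqrt{2\nu_N}\,(-\Delta)^{\frac12}\Pi\xi,
\end{equation}
where $\rho^N*$ is the Fourier multiplier $\hat\rho(k/N)$ and $\lambda_N\ge0$.
The Reynolds number at frequency $N$ is $g_N=\lambda_NN^{d/2-1}/\nu_N$.

\begin{theorem}\label{thm:moll}
Let $\rho\in C_c^\infty(\RR^d)$ be real and radial with $\int\rho=1$. There is
a continuous function $G:[0,\infty)\to[1,\infty)$ with
$\lim_{g\to\infty}G(g)=\infty$ such that the following holds whenever
$\nu_N\to\nu\in(0,\infty]$ and $g_N\to g\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $\nu$ and $g$ are finite, then $u^N$ converges to $U^{\nu G(g)}$.
\item[(ii)] Otherwise $u^N$ collapses.
\end{enumerate}
In particular, for fixed $\nu,\lambda>0$ the mollified solutions to
\eqref{eq:LLNS} converge to zero.
\end{theorem}

Part~(i) is the analogue for our mollifiers of the result of~\cite{KRYZ25}.
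The new statements are~(ii) and the divergence of $G$. They are reminiscent of
the theorem of Hairer, Ryser and Weber~\cite{HRW12} on the unrenormalized
Allen-Cahn equation.

Our second result concerns a regularization that leaves the nonlinearity
untouched, and hence respects Galilean invariance. We fix $\theta>\frac d2$
and consider
\begin{equation}\label{eq:hyper}
 \partial_tu=\nu\Delta u-\delta(-\Delta)^\theta u-\lambda\,\Pi\dv(u\otimes u)
 +\sqrt2\,\big(-\nu\Delta+\delta(-\Delta)^\theta\big)^{\frac12}\Pi\xi
\end{equation}
with $\delta>0$ and $\nu,\lambda\ge0$. For $\nu=0$ this is the equation solved
in~\cite[Theorem~1.1]{JP24}, and regulators of this kind are studied
numerically in~\cite{HRRS26}. Here we need no assumption on the bare
parameters.

\begin{theorem}\label{thm:hyper}
There is a function $\eff(\nu,\lambda,\delta)$ satisfying
\begin{equation}\label{eq:order}
 \eff(\nu,\lambda,\delta)\asymp
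 \nu+\lambda\,(\lambda/\delta)^{\frac{d-2}{4\theta-d-2}},
\end{equation}
with constants depending only on $d$ and $\theta$, such that the following
holds. Let $u^j$ solve~\eqref{eq:hyper} with $\delta_j\to0$ and arbitrary
$\nu_j,\lambda_j\ge0$. If
$\eff(\nu_j,\lambda_j,\delta_j)\to\bar\nu\in[0,\infty]$, then $u^j$ converges
to $U^{\bar\nu}$. In particular, every subsequential limit is Gaussian, and
$\bar\nu=\infty$ unless $\lambda_j\to0$.
\end{theorem}

For $d=3$ and $\theta=2$, \eqref{eq:order} becomes
$\eff\asymp\nu+\lambda^{4/3}\delta^{-1/3}$. Finally, for the truncations used
in~\cite{JP24} we rule out a pathwise solution theory.

\begin{theorem}\label{thm:galerkin}
Let $\hat\rho$ be the indicator function of the unit ball, or a smooth real
radial function with compact support and $\hat\rho(0)=1$. Let $u^N$ solve
\eqref{eq:moll} with fixed $\nu,\lambda>0$, and with the same noise and
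initial condition for all $N$. If a subsequence converges in probability as a
space-time distribution, then its limit is zero.
\end{theorem}

Two cases remain open. We do not treat~\eqref{eq:moll} when $\nu_N\to0$ and
$g_N\to\infty$ at the same time, and for compactly supported $\hat\rho$ we do
not exclude nonzero limits in law.

We now describe the proofs. They take place on Fock space, as
in~\cite{GP20,JP24}. The graded sector estimate, the weighted resolvent bounds
and the correctors go back to Landim and Yau~\cite{LY97}, see
also~\cite{KLO12,CGT24}, and we conclude through resolvent convergence as
in~\cite{CMT25}. There are two new ingredients.

For the collapse we use a test function in the second chaos, as
in~\cite{LQSY04,CES21}. With a spectral cutoff and $d\ge3$, the lower bound on
the viscosity that this gives stays bounded as $g\to\infty$. We observe that
in general it tends to a multiple of
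$\int\hat\rho^2/(\hat\rho^2*\hat\rho^2)$, and that this integral is infinite
for every compactly supported $\rho$. The reason is that $\hat\rho^2$ has no
exponential moment, so that a phenomenon found by Foss and
Korshunov~\cite{FK07} for heavy-tailed distributions applies.

In Theorem~\ref{thm:hyper} the symmetric part of the generator gives no
uniform control of the low frequencies. We recover this control from the
nonlinearity, by a hypocoercive estimate in the spirit of~\cite{DMS15}. The
point is to use, in the $n$-th chaos, a frequency shell that moves outwards
with $n$. The resulting loss in $n$ is small enough for the method
of~\cite{LY97} exactly when $d>2$.

\section{Notation and preliminaries}

\subsection{Fourier analysis}
We equip $\TT^d=(\RR/2\pi\ZZ)^d$ with the normalized Lebesgue measure, and we
write $e_k(x)=e^{ik\cdot x}$. Frequencies, also called momenta, range over
$\ZZ^d\setminus\{0\}$. We identify Fourier multipliers with their symbols, so
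that $\Pi(k)=I-k\otimes k/|k|^2$. Matrices and tensors carry the Euclidean
norm. We will use that
\begin{equation}\label{eq:lattice}
 \sum_{k\ne0}h(|k|)\lesssim\int_{\RR^d}h(|p|)\,dp
 \qquad\text{for decreasing }h\ge0 .
\end{equation}
Let $\HH$ be the space of real, divergence-free and mean-free vector fields in
$L^2(\TT^d)$. We fix an orthonormal basis $(\varphi_\alpha)$ of $\HH$ such
that $\varphi_\alpha$ has frequencies $\pm k_\alpha$.

\subsection{Gaussian analysis}
Under $\mu$ the coordinates $u_\alpha=u(\varphi_\alpha)$ are independent
standard Gaussians. A \emph{polynomial} is a polynomial in finitely many of
them, and $\partial_\alpha=\partial/\partial u_\alpha$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of
the complex space $L^2(\mu)$, with the conjugate on the first argument. The
component of $F$ in the $m$-th Wiener chaos is $F_m$, and $F$ has
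\emph{degree at most $n$} if $F_m=0$ for $m>n$.

The annihilation operators $a(k)$, with values in $k^\perp\subset\CC^d$, are
the Fourier coefficients of the Malliavin derivative:
$DF=\sum_k(a(k)F)\,e_k$. They satisfy
$[a_i(k),a_j(l)^*]=\1_{k=l}\Pi_{ij}(k)$, and multiplication by $\hat u(-k)$
is the operator $a(k)^*+a(-k)$. An element $F$ of the $m$-th chaos is
determined by its symmetric kernel
\[
 F(k_1,\dots,k_m)=a(k_1)\otimes\dots\otimes a(k_m)F,\qquad
 \|F\|^2=\frac1{m!}\sum_{k_1,\dots,k_m}|F(k_1,\dots,k_m)|^2 .
\]
For a weight $w\ge0$ let $[w]=\sum_kw(k)\,a(k)^*\cdot a(k)$. This operator
multiplies kernels by $\sum_iw(k_i)$, and $\fN=[1]$ is the number operator. We
set
\[
 \|F\|_w^2=\langle F,(1+[w])F\rangle,\qquad
 \|F\|_{-w}^2=\langle F,(1+[w])^{-1}F\rangle .
\]
If $w(k)\gtrsim|k|^2$, then bounded sets for $\|\cdot\|_w$ are relatively
compact in $L^2(\mu)$.

We will use the Trotter-Kato theorem~\cite[Section~III.4]{EN00} in the
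following form. Suppose that the resolvents of a sequence of strongly
continuous contraction semigroups converge strongly, at one point $\eta>0$, to
an operator with dense range. Then the limit is the resolvent of such a
semigroup, and the semigroups converge strongly, locally uniformly in time.
For Markov semigroups that preserve $\mu$, the Markov property then gives
convergence of the finite-dimensional distributions.

\section{The infinitesimal generator of the regularized equation}

All our regularizations have the form
\begin{equation}\label{eq:general}
 \partial_tu=-\gamma u-\lambda\,\chi\Pi\dv(\chi u\otimes\chi u)
 +\sqrt{2\gamma}\,\Pi\xi,
\end{equation}
with real radial multipliers such that $\chi$ is bounded,
$\gamma(k)\gtrsim|k|^2$ and $\sum_k\chi(k)^2/\gamma(k)<\infty$. On polynomials
the generator is $\fL=\fL_0+\fG$, where
\begin{equation}\label{eq:gen}
 \fL_0=-[\gamma]=\sum_\alpha\gamma(k_\alpha)
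 (\partial_\alpha^2-u_\alpha\partial_\alpha),\qquad
 \fG F=\lambda\sum_{i,j}\int(\chi u)_i(\chi u)_j\,\partial_j(\chi DF)_i\,dx .
\end{equation}
Let $\fG^\Lambda$ and $\fL^\Lambda$ be the Galerkin versions, in which $\chi$
is replaced by $\chi\1_{|k|\le\Lambda}$. The Galerkin nonlinearity conserves
energy and volume, so $\fG^\Lambda$ is antisymmetric. We insert
$\hat u(-k)=a(k)^*+a(-k)$ in~\eqref{eq:gen} and move the annihilation
operators to the right. The contraction vanishes, because it comes with the
factor $p+q=0$. By antisymmetry there is no term that lowers the degree by
three. We obtain $\fG=\fG_+-\fG_+^*$ with
\begin{equation}\label{eq:Gplus}
 \fG_+=i\lambda\sum_{p,q}\chi(p)\chi(q)\chi(p+q)\,
 \big(a(q)^*\cdot(p+q)\big)\big(a(p)^*\cdot a(p+q)\big),
\end{equation}
in agreement with~\cite[Section~2]{KRYZ25}. On kernels,
\begin{equation}\label{eq:kernel}
 (\fG_+F)(k_1,\dots,k_{m+1})=i\lambda\sum_{r<s}\chi(k_r)\chi(k_s)\chi(k_r+k_s)\,
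 V(k_r,k_s)F(k_r+k_s,\dots),
\end{equation}
where the dots stand for the other momenta and
\[
 V(p,q)v=\Pi(p)\big(v\otimes(p+q)+(p+q)\otimes v\big)\Pi(q).
\]
The operator $\fL$ preserves the total momentum, and conjugation by $(-1)^\fN$
turns it into $\fL^*=\fL_0-\fG$.

For a symmetric set $\Omega$ of pairs, let $\fG_+^\Omega$ be the part
of~\eqref{eq:Gplus} with $(p,q)\in\Omega$.

\begin{lem}\label{lem:vertex}
Let $w>0$ and
\[
 \sigma(k)=\lambda^2|k|^2\chi(k)^2\sum_{(p,q)\in\Omega,\ p+q=k}
 \frac{\chi(p)^2\chi(q)^2}{w(p)+w(q)} .
\]
Then $\|\fG_+^\Omega F\|_{-w}^2\le2\langle F,\fN[\sigma]F\rangle$. If there is
a set $O$ such that $p,q\in O$ and $p+q\notin O$ for all $(p,q)\in\Omega$,
then $\fN$ can be replaced by $1+[\1_O]$.
\end{lem}

\begin{proof}
Let $F$ be in the $m$-th chaos and $\Phi$ in the next one.
By~\eqref{eq:Gplus},
\[
 |\langle\Phi,\fG_+^\Omega F\rangle|\le\lambda\sum_{(p,q)\in\Omega}
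 |\chi(p)\chi(q)\chi(p+q)|\,|p+q|\,\|a(p)a(q)\Phi\|\,\|a(p+q)F\| .
\]
The first claim follows from the Cauchy-Schwarz inequality and
\[
 \sum_{p,q}(w(p)+w(q))\|a(p)a(q)\Phi\|^2=2\langle\Phi,(\fN-1)[w]\Phi\rangle .
\]
In the second case $\fG_+^\Omega$ raises $[\1_O]$ by exactly two, so we can
treat the eigenspaces of $[\1_O]$ separately. The last sum is then restricted
to $p,q\in O$, and it is at most $2\langle\Phi,([\1_O]-1)[w]\Phi\rangle$.
\end{proof}

In particular, $\fG F$ is well defined for polynomials $F$, and
$\fG^\Lambda F\to\fG F$ in $\|\cdot\|_{-\gamma}$. Algebraic identities such as
the Leibniz rule extend from $\fG^\Lambda$ to $\fG$ in this way.

The next lemma is a version of the graded sector argument of~\cite{LY97} in
which the norm may depend on the degree. Let $\bigoplus_mE_m$ be a graded
space with Hilbert norms $\|\cdot\|_{(n)}$, $n\ge1$, for which the $E_m$ are
complete and orthogonal, and such that
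$\|\cdot\|_{(n+1)}\le\|\cdot\|_{(n)}\le C\|\cdot\|_{(2n)}$. We write
$\|\cdot\|_{(-n)}$ for the dual norms and $\fN$ for the grading. Let
$\fT=\fT_0-\fG_++\fG_+^*$, where $\fT_0:E_m\to E_m^*$ is bounded and symmetric
and $\fG_+:E_m\to E_{m+1}^*$.

\begin{lem}\label{lem:solve}
Assume that for some $\beta<1$, all $n$, and all $f$ of degree at most $n$,
\begin{equation}\label{eq:hyp}
 \|\fG_+f\|_{(-n)}\le Cn^\beta\|f\|_{(n)},\qquad
 \|f\|_{(n)}\le C\|\fT f\|_{(-n)} .
\end{equation}
Then for every $F$ of finite degree with $\|F\|_{(-1)}<\infty$, the equation
$\fT f=F$ has a unique solution $f=(f_m)$ whose norms $\|f_m\|_{(1)}$ grow at
most polynomially. For all $s\in\RR$,
\begin{equation}\label{eq:weighted}
 \|(1+\fN)^sf\|_{(1)}\le C_s\|(1+\fN)^{s+c}F\|_{(-1)},
\end{equation}
where $c$ and $C_s$ depend only on $C$, $\beta$ and $s$. The same holds for
$\fT^*$.
\end{lem}

\begin{proof}
Let $R$ be a large integer and let $(\psi_i)_{i\ge0}$ be the piecewise linear
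partition of unity on $\RR_+$ with nodes $0,2R,4R,8R,\dots$. Then $\psi_i$
vanishes beyond $n_i=2^{i+1}R$ and has Lipschitz constant at most $4/n_i$. Let
$\fT f=F$ and $x_i=\|\psi_i(\fN)f\|_{(n_i)}$. We apply the second bound
in~\eqref{eq:hyp} to $\psi_i(\fN)f$. The commutator $[\fT,\psi_i(\fN)]$
consists of $\fG_+$ and $\fG_+^*$ composed with increments of $\psi_i$, so the
first bound and its dual give
\[
 x_i\lesssim\|\psi_i(\fN)F\|_{(-n_i)}+R^{\beta-1}\sum_{|j-i|\le2}x_j .
\]
We multiply by $2^{is}$ and take the $\ell^2$ norm in $i$. If $R=R(s)$ is
large, the last term is absorbed, provided that $\sum_i4^{is}x_i^2<\infty$.
The norms $\|\cdot\|_{(n)}$ and $\|\cdot\|_{(1)}$ differ at most by a power of
$n$. Hence we get~\eqref{eq:weighted} for all $s$ when $f$ has finite degree,
and for sufficiently negative $s$ when $f$ grows polynomially. The latter
gives uniqueness. Conjugating by $(-1)^\fN$, we get the same for $\fT^*$.

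By uniqueness for $\fT^*$ and the Hahn-Banach theorem, the vectors $\fT f$
with $f$ of finite degree are dense for each norm
$\|(1+\fN)^{s+c}\cdot\|_{(-1)}$. We approximate $F$ by such vectors.
By~\eqref{eq:weighted} their preimages converge to a solution that
satisfies~\eqref{eq:weighted}, and by uniqueness this solution does not depend
on $s$.
\end{proof}

\begin{prop}\label{prop:exist}
As $\Lambda\to\infty$, the Galerkin approximations of~\eqref{eq:general}
converge to a stationary Markov process with a strongly continuous semigroup
on $L^2(\mu)$. For $\eta>0$ and a polynomial $F$, its resolvent $f$ is the
solution to $(\eta-\fL)f=F$ from Lemma~\ref{lem:solve}, and
\begin{equation}\label{eq:energy}
 \eta\|f\|^2+\langle f,[\gamma]f\rangle=\re\langle f,F\rangle .
\end{equation}
\end{prop}

\begin{proof}
For fixed parameters, Lemma~\ref{lem:vertex} with $w=\gamma$ has
$\sigma\lesssim\gamma$. Thus~\eqref{eq:hyp} holds for $\eta-\fL$ and for
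$\eta-\fL^\Lambda$, uniformly in $\Lambda$, with $\beta=\frac12$ and all norms
equal to $\|\cdot\|_\gamma$. Let $f$ and $f^\Lambda$ be the solutions. They
decay rapidly in the degree, so antisymmetry gives~\eqref{eq:energy}.

The Galerkin equation is a finite-dimensional SDE together with independent
Ornstein-Uhlenbeck modes. It has global solutions and preserves $\mu$,
see~\cite[Theorem~3.4]{JP24}. The function $f^\Lambda$ depends on finitely
many modes, and on such functions $\fL^\Lambda$ is bounded relative to
$(1+\fN)^{3/2}$. So $f^\Lambda$ is a limit of polynomials in the graph norm,
and It\^o's formula identifies it with the resolvent of the Galerkin process.

The family $(f^\Lambda)$ is bounded in $\|\cdot\|_\gamma$, hence relatively
compact in $L^2(\mu)$. Testing against polynomials, we see that each limit
point solves $(\eta-\fL)f=F$. Thus $f^\Lambda\to f$. For $\eta\ge1$ the energy
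identity for $\eta f-F=(\eta-\fL)^{-1}\fL F$ gives
\begin{equation}\label{eq:dense}
 \|\eta f-F\|\le\eta^{-1/2}\|\fL F\|_{-\gamma}.
\end{equation}
The range of the limiting resolvent is independent of $\eta$, so it is dense,
and the Trotter-Kato theorem applies.
\end{proof}

We call this process the solution to~\eqref{eq:general}. For~\eqref{eq:moll}
it is the classical solution, since the nonlinearity is smoothing and the
Galerkin approximations converge pathwise. For~\eqref{eq:hyper} this
approximation procedure is the way in which energy solutions are constructed
in~\cite{JP24}.

\section{Estimates that are uniform in the cutoff}

After a change of time, both regularizations take the normalized form
\begin{equation}\label{eq:normal}
 \gamma(k)=K^2\gamma_0(k/K),\qquad\chi(k)=\chi_0(k/K),\qquad
 \lambda=gK^{1-d/2},
\end{equation}
where we assume $K\ge1$, and where we are in one of the two cases
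\[
\begin{array}{llll}
 \text{(M)}&\gamma_0(p)=|p|^2,&\chi_0=\hat\rho,&g\ge0,\\[2pt]
 \text{(H)}&\gamma_0(p)=(1-g)|p|^2+|p|^{2\theta},&\chi_0=1,&g\in[0,1].
\end{array}
\]
We put $\tau_n=1$ in case (M) and $\tau_n=n^{-\frac{2\theta-d}{4\theta-d-2}}$
in case (H). From now on $\|\cdot\|_{(\pm n)}=\|\cdot\|_{\pm w_n}$ with
\[
 w_n(k)=\gamma(k)+\tau_n|k|^2,
\]
and we abbreviate $\|\cdot\|_\pm=\|\cdot\|_{(\pm1)}$.

\begin{prop}\label{prop:uniform}
The operator $\fT=1-\fL$ satisfies~\eqref{eq:hyp}, with constants that depend
only on $d$, $\theta$, $\rho$ and an upper bound for $g$.
\end{prop}

\begin{proof}
By density we may assume that $f$ is a polynomial, of degree at most $n$.

\medskip\noindent\textbf{Step 1.}
We apply Lemma~\ref{lem:vertex} with $w=w_n$ and use~\eqref{eq:lattice}. In
case (M) we find $\sigma(k)\lesssim g^2|k|^2$, so the first bound
in~\eqref{eq:hyp} holds with $\beta=\frac12$. In case (H),
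\[
 \sigma(k)\lesssim|k|^2\int_{\RR^d}\frac{dp}{\tau_n|p|^2+|p|^{2\theta}}
 \lesssim\tau_n^{-\frac{2\theta-d}{2\theta-2}}|k|^2
 \le n^{\frac{2\theta-d}{2\theta-2}}w_n(k).
\]
So it holds with $2\beta=1+\frac{2\theta-d}{2\theta-2}$, and $\beta<1$ because
$d>2$.

Since $\|f\|_\gamma^2=\re\langle f,\fT f\rangle$, the second bound is clear if
$w_n\lesssim\gamma$. This covers (M), and (H) with $g\le\frac12$. In the
remaining case, (H) with $g\ge\frac12$, we will show that
\begin{equation}\label{eq:hypo}
 \|f\|_{(n)}\lesssim\|f\|_\gamma+\|\fG f\|_{(-n)} .
\end{equation}
This suffices, because
$\|\fG f\|_{(-n)}\le\|\fT f\|_{(-n)}+\|f\|_\gamma$ and
$\|f\|_\gamma^2\le\|f\|_{(n)}\|\fT f\|_{(-n)}$.

\medskip\noindent\textbf{Step 2.}
Let $\tau=\tau_n$, $Q=Kn^{1/(4\theta-d-2)}$ and
$E=K^{2-2\theta}Q^{2\theta}\ge1$. These choices give
\begin{equation}\label{eq:relations}
 n\tau Q^2=E,\qquad\lambda^2Q^d=g^2\tau E,\qquad
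 n\lambda^2Q^{d+2}=g^2E^2 .
\end{equation}
Moreover $\gamma(k)\ge E(|k|/Q)^{2\theta}$ for all $k$, and $w_n(k)\lesssim E$
for $|k|\lesssim Q$. We call $k$ \emph{high} if $|k|>Q$, and \emph{low}
otherwise. Let $\fP$ be the orthogonal projection onto kernels without high
momenta, and let $\fP^\perp=1-\fP$. In degree at most $n$ we have
$\tau[|k|^2]\le E+[\gamma]$, and on the range of $\fP^\perp$ we have
$[\gamma]\ge E$. Therefore
\begin{equation}\label{eq:high}
 E^{1/2}\|\fP^\perp f\|+\|\fP^\perp f\|_{(n)}\lesssim\|f\|_\gamma .
\end{equation}
It remains to bound
\[
 X^2:=\tau\langle\fP f,[|k|^2]\fP f\rangle,
\]
for which we note that $X^2\le E\|f\|^2$.

\medskip\noindent\textbf{Step 3.}
Let $\Omega$ be the set of pairs with $20Q\le|p|,|q|\le80Q$ and $|p+q|\le Q$,
and define $\fM=E^{-1}\fG_+^\Omega\fP$. We claim that
\begin{equation}\label{eq:M}
 E\|\fM f\|^2\asymp X^2,\qquad\|\fM f\|_{(n)}\lesssim\|f\|_{(n)},\qquad
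 \|\fM^*f\|_{(n)}\lesssim\|f\|_\gamma .
\end{equation}
The only high momenta of $\fM f$ are the two new ones, so
\[
 \|\fG_+^\Omega\fP f\|^2=\frac{\lambda^2}2\sum_{(p,q)\in\Omega}
 \|V(p,q)a(p+q)\fP f\|^2 .
\]
Fix a low $k$ and $v\perp k$, and let $Y=v\otimes k+k\otimes v$, so that
$|Y|^2=2|k|^2|v|^2$. With $\hat p=p/|p|$ we have
\[
 |Y|^2\ge|\Pi(p)Y\Pi(q)|^2\ge|Y|^2-|Y\hat p|^2-|Y\hat q|^2 .
\]
If $40Q\le|p|\le60Q$ and $q=k-p$, then $(p,q)\in\Omega$ and
$|\hat p+\hat q|\le\frac1{20}$. By cubic symmetry, the average of
$|Y\hat p|^2$ over these $p$ is $|Y|^2/d$. So the average of the right hand
side is at least $(1-\frac2d-\frac3{20})|Y|^2\ge\frac16|Y|^2$. Hence
$\|\fG_+^\Omega\fP f\|^2\asymp\lambda^2Q^dX^2/\tau\asymp EX^2$. This is the
first claim, and it shows that $\fM$ is bounded on $L^2(\mu)$ in degree at
most $n$.

For low $l$ the operator $a(l)$ commutes with $\fM$. Thus
\[
 \|\fM f\|_{(n)}^2\lesssim E\|\fM f\|^2
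 +\sum_{|l|\le Q}w_n(l)\|\fM a(l)f\|^2\lesssim\|f\|_{(n)}^2 .
\]
Next, $\fM^*f=\fM^*\fP^\perp f$ has only low momenta. We commute $a(l)$
through $\fM^*$ and apply the Cauchy-Schwarz inequality to the commutator,
which is a sum over $O(Q^d)$ pairs with $p+q=l$. This gives
\[
 \|\fM^*f\|_{(n)}^2\lesssim\|\fP^\perp f\|_{(n)}^2
 +E\cdot E^{-2}\lambda^2Q^{d+2}\sum_{(p,q)\in\Omega}\|\fP a(p)a(q)f\|^2 .
\]
The last sum is at most $2\|\fP^\perp f\|^2$, so the third claim follows
from~\eqref{eq:relations} and~\eqref{eq:high}.

\medskip\noindent\textbf{Step 4.}
We split $\fG=\fG^<+\fG^>$, where $\fG^<$ is the Galerkin operator with
$\Lambda=Q$. We claim that
\begin{equation}\label{eq:rest}
 \|\fG^>f\|_{(-n)}\lesssim\|f\|_{(n)},\qquad
 \|[\fM,\fG^<]f\|\lesssim E^{1/2}X .
\end{equation}
By duality it is enough to prove the first bound for $\fG_+^>$. Every pair in
$\fG_+^>$ contains a momentum in $O=\{|l|>Q/2\}$. So in
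Lemma~\ref{lem:vertex} with $w=\gamma$ we have
$\sigma(k)\lesssim\lambda^2Q^dE^{-1}|k|^2\lesssim\tau|k|^2$. For the pairs
with $k=p+q\in O$ we conclude from $n\tau|k|^2\lesssim\gamma(k)$. For the
pairs with $p+q\notin O$, one of $p,q$ is high, and then both lie in $O$. We
use the second part of the lemma and
\[
 (1+[\1_O])\,\tau[|k|^2\1_{O^c}]\le\tau[|k|^2]+E[\1_O]\lesssim[w_n].
\]

The operator $\fG^<$ commutes with $\fP$ and with $a(p)^*$ for high $p$.
Therefore $[\fM,\fG^<]f$ is obtained from $\fM f$ by replacing $a(k)\fP f$
with $[a(k),\fG^<]\fP f$, and as in Step~3
\[
 \|[\fM,\fG^<]f\|^2\lesssim E^{-2}\lambda^2Q^{d+2}
 \sum_{|k|\le Q}\|[a(k),\fG^<]\fP f\|^2 .
\]
Let $u^<$ be the low part of $u$ and $h=D\fP f$. Differentiating
\eqref{eq:gen}, we see that $[D,\fG^<]\fP f$ is the low, divergence-free part
of the field $\lambda\sum_ju^<_j(\partial_jh_i+\partial_ih_j)$. For fixed $x$
the variable $u^<_j(x)$ is Gaussian with variance $O(Q^d)$, so multiplication
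by it has norm $O((nQ^d)^{1/2})$ in degree at most $n$. Consequently the last
sum is $O(\lambda^2nQ^dX^2/\tau)=O(nEX^2)$, and~\eqref{eq:relations} gives the
second bound in~\eqref{eq:rest}.

\medskip\noindent\textbf{Step 5.}
Since $\fG^<$ is antisymmetric,
\begin{align*}
 \re\langle(\fM+\fM^*)f,\fG f\rangle
 ={}&\re\langle\fM f,\fG^>\fP f\rangle
 +\re\langle\fM f,\fG^>\fP^\perp f\rangle\\
 &+\re\langle\fM^*f,\fG^>f\rangle+\re\langle f,[\fM,\fG^<]f\rangle .
\end{align*}
The component of $\fG^>\fP f$ with two momenta in the shell
$20Q\le|l|\le80Q$ is $\fG_+^\Omega\fP f$. So the first term on the right equals
$E\|\fM f\|^2\asymp X^2$. The other three terms are
$O(\|f\|_{(n)}\|f\|_\gamma)$ by \eqref{eq:high}, \eqref{eq:M}
and~\eqref{eq:rest}. For the last one we use that $[\fM,\fG^<]f$ lies in the
range of $\fP^\perp$. The left hand side is
$O(\|f\|_{(n)}\|\fG f\|_{(-n)})$. Altogether,
\[
 \|f\|_{(n)}^2\lesssim X^2+\|f\|_\gamma^2
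 \lesssim\|f\|_{(n)}\big(\|f\|_\gamma+\|\fG f\|_{(-n)}\big),
\]
which is~\eqref{eq:hypo}.
\end{proof}

\section{Gaussian limits}

In this section we consider the normalized equation~\eqref{eq:normal} as
$K\to\infty$, with a coupling $g_K$ that may depend on $K$.

\subsection{The cell problem}

For $m\ge2$ we consider symmetric kernels
$f(p_1,\dots,p_m)\in\bigotimes_ip_i^\perp$ on the hyperplane $\sum_ip_i=0$ in
$(\RR^d)^m$, with the measure $dp_1\cdots dp_{m-1}/m!$. The operators
$\bar\fL_0$, $\bar\fG_+$ and $\bar\fL=\bar\fL_0+\bar\fG_+-\bar\fG_+^*$ are
given by the same formulas as on the torus, with $(\gamma_0,\chi_0,g)$ in
place of $(\gamma,\chi,\lambda)$ and integrals in place of sums. We set
$\bar\fG_+^*=0$ in degree two. The norms $\|\cdot\|_{(\pm n)}$ are defined
with the weight $\sum_i(\gamma_0(p_i)+\tau_n|p_i|^2)$, without the constant
$1$. For a traceless symmetric complex matrix $Y$ let
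\[
 J_Y(p,-p)=i\chi_0(p)^2\,\Pi(p)Y\Pi(p).
\]
We have $\|J_Y\|_-<\infty$, because $d\ge3$ and $2\theta>d$.

We call $f$ \emph{regular} if it has finite degree and if each $f_m$ is the
restriction of a continuous symmetric kernel on $(\RR^d)^m$ with the following
property. Its support is compact, and on it no nonempty proper subset of the
$p_i$ sums to zero. Regular kernels are dense in each degree. For $k\in\ZZ^d$
we define a polynomial $f^{K,k}$ on the torus by
\[
 f^{K,k}(k_1,\dots,k_m)=K^{-1-(m-1)d/2}\,f_m(k_1/K,\dots,k_m/K)\,
 \1_{k_1+\dots+k_m=k}.
\]

\begin{lem}\label{lem:sample}
Let $g_K\to g<\infty$ and let $f$ be regular. Let $\varphi=ve_k$ with
$v\perp k$, where $v=0$ if $k=0$, and let $Y=v\otimes k+k\otimes v$. Then
\[
 \|f^{K,k}\|=O(K^{-1}),\qquad\|f^{K,k}\|_{(n)}\to\|f\|_{(n)},\qquad
 \langle\fG u(\varphi),f^{K,k}\rangle\to g\langle J_Y,f\rangle,
\]
and for every $m\ge2$
\[
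 \big\|\big(\fL f^{K,k}+\fG u(\varphi)\big)_m\big\|_{(-n)}
 \longrightarrow\big\|\big(\bar\fL f+gJ_Y\big)_m\big\|_{(-n)} .
\]
\end{lem}

\begin{proof}
With $p_i=k_i/K$, all these expressions are Riemann sums. In the first three
the integrand is continuous with compact support. For the last one we multiply
the kernel by $K^{-1+(m-1)d/2}$. By~\eqref{eq:kernel} the result converges to
the kernel of $\bar\fL f+gJ_Y$, locally uniformly where all $p_i\ne0$. In the
term with $\fG_+^*$ the inner sum is itself a Riemann sum.

It remains to control small and large $p_i$. The terms with $\fL_0$ and
$\fG_+^*$ are bounded, and all their momenta lie in a fixed annulus. Each term
of $\fG_+f^{K,k}$ has one free momentum $p$, and is bounded by
$C|\chi_0(p)|$. In such a term, $p+q$ and the momenta that are not split lie
in a fixed annulus. The source is also bounded by $C|\chi_0(p)|$. In both
cases the summand is dominated by a multiple of
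$\chi_0(p)^2/(\gamma_0(p)+|p|^2)$, which has an integrable radially decreasing
majorant. So the contributions of small and large $p$ are uniformly small.
\end{proof}

For $k=0$ the function $\fL f^{K,0}$ has no component of degree less than two.
Hence Proposition~\ref{prop:uniform} and Lemma~\ref{lem:sample} show that
$\fT=-\bar\fL$ satisfies~\eqref{eq:hyp}, first for regular kernels and then by
density. By Lemma~\ref{lem:solve} there is a unique rapidly decaying solution
$\zeta_Y$ to the cell problem
\[
 -\bar\fL\zeta_Y=gJ_Y .
\]
Since $\gamma_0$ and $\chi_0$ are radial, the sesquilinear form
$g\langle J_{Y'},\zeta_Y\rangle$ is invariant under $O(d)$. This group acts
irreducibly on traceless symmetric matrices, so by Schur's lemma
\begin{equation}\label{eq:kappa}
 g\langle J_{Y'},\zeta_Y\rangle=\tfrac12\kappa(g)\langle Y',Y\rangle
\end{equation}
for some $\kappa(g)\in\CC$. The kernel $(-1)^\fN\zeta_Y$ solves the cell
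problem for $\bar\fL^*$, which shows that $\langle J_Y,\zeta_Y\rangle$ is
real. Thus
$\frac12\kappa(g)|Y|^2=\langle\zeta_Y,-\bar\fL_0\zeta_Y\rangle$. In particular
$\kappa(0)=0$, and $\kappa(g)>0$ for $g>0$. We define
\[
 G(g)=1+\kappa(g)\quad\text{in case (M)},\qquad
 G(g)=1-g+\kappa(g)\quad\text{in case (H)} .
\]

\subsection{Limiting behavior}

We call a sequence of polynomials $z=z^K$ \emph{microscopic} if it has the
following three properties. Its degree is bounded and $z_0=z_1=0$. We have
$(1+g_K)\|z\|\to0$. Finally, for some $c>0$, all momenta of its kernels have
modulus at least $cK$, and in degree three or more so do all sums of two
momenta.

Multiplication by $u_\beta$ is a sum of creation and annihilation operators.
Each of them shifts $[w_1]$ by $w_1(k_\beta)$, which is bounded in $K$. So for
a fixed polynomial $F$ of degree $r$, uniformly in $K$,
\begin{equation}\label{eq:mult}
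 \|F\Phi\|_\pm\lesssim_F\|(1+\fN)^r\Phi\|_\pm .
\end{equation}
In the next lemma $g_K$ need not be bounded.

\begin{lem}\label{lem:product}
If $z$ is microscopic and $F$ is a fixed polynomial, then
\[
 \Big\|\fL(zF)-(\fL z)F+\sum_\beta\EE[u_\beta\fL z]\,\partial_\beta F\Big\|_-
 \longrightarrow0 .
\]
\end{lem}

\begin{proof}
For large $K$ the polynomials $z$ and $F$ depend on disjoint sets of
coordinates, so that
\[
 \fL(zF)=(\fL z)F+z\fL_0F+\sum_\beta z\,(\fG u_\beta)\,\partial_\beta F .
\]
The second term tends to zero in $L^2(\mu)$. We expand $z\,\fG u_\beta$ by
the product formula for Wiener chaoses. The term without contractions has
$\|\cdot\|_-$ norm $O(\|z\|\,\|\fG u_\beta\|_-)=O(g_K\|z\|)$, by
Lemma~\ref{lem:vertex}. The term with one contraction shifts one momentum of
$z$ by $\pm k_\beta$ and multiplies by $O(\lambda)$, so its $L^2(\mu)$ norm is
$O(g_K\|z\|)$ as well. The term with two contractions needs two momenta of $z$
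with sum $\pm k_\beta$. For large $K$ this happens only in degree two, and
there we get the constant $\EE[z\,\fG u_\beta]=-\EE[u_\beta\fL z]$. We
conclude with~\eqref{eq:mult}.
\end{proof}

\begin{prop}\label{prop:gauss}
If $g_K\to g<\infty$, then the semigroup of the normalized equation converges
to that of $U^{G(g)}$, strongly in $L^2(\mu)$ and locally uniformly in time.
The function $G$ is continuous.
\end{prop}

\begin{proof}
Let $\kappa=\kappa(g)$, and let $\varphi=ve_k$ and $Y$ be as in
Lemma~\ref{lem:sample}. Since $\zeta_Y$ decays rapidly in the degree, we can
find regular $f$ for which $\|f-\zeta_Y\|_+$ and $\|\bar\fL f+gJ_Y\|_-$ are as
small as we wish. The sequence $f^{K,k}$ is microscopic, and
Lemma~\ref{lem:sample} controls the components of
$\fL f^{K,k}+\fG u(\varphi)$ of degree at least two. The component of degree
one has momentum $k$, and for $\varphi'=v'e_k$
\[
 \langle u(\varphi'),\fL f^{K,k}\rangle
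 =-\langle\fG u(\varphi'),f^{K,k}\rangle\longrightarrow
 -g\langle J_{Y'},f\rangle .
\]
By~\eqref{eq:kappa} this is close to $-\kappa|k|^2\langle v',v\rangle$. Taking
linear combinations, we find for every $\alpha$ and $\eps>0$ a microscopic
$z_\alpha$ with
\[
 \limsup_{K\to\infty}\|r_\alpha\|_-\le\eps,\qquad
 r_\alpha:=\fG u_\alpha+\fL z_\alpha+\kappa|k_\alpha|^2u_\alpha .
\]
In particular
$\EE[u_\beta\fL z_\alpha]=-\kappa|k_\alpha|^2\1_{\alpha=\beta}+O(\eps)$.

Let $F$ be a polynomial and $F^K=F+\sum_\alpha z_\alpha\partial_\alpha F$.
Then $F^K\to F$ in $L^2(\mu)$. Let
$\fL_\infty=G(g)\sum_\alpha|k_\alpha|^2(\partial_\alpha^2-u_\alpha\partial_\alpha)$
be the generator of $U^{G(g)}$. We have
$\fL_0F\to(G(g)-\kappa)G(g)^{-1}\fL_\infty F$, so Lemma~\ref{lem:product}
gives
\[
 \limsup_{K\to\infty}\Big\|\fL F^K-\fL_\infty F
 -\sum_\alpha r_\alpha\partial_\alpha F\Big\|_-\lesssim_F\eps .
\]
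Now let $\Phi$ be a polynomial and $f^K=(1-\fL^*)^{-1}\Phi$. By
Proposition~\ref{prop:uniform} and Lemma~\ref{lem:solve}, all the norms
$\|(1+\fN)^sf^K\|_+$ are bounded in $K$. Applying~\eqref{eq:mult} to $f^K$, we
get $|\langle f^K,r_\alpha\partial_\alpha F\rangle|\lesssim_{F,\Phi}\|r_\alpha\|_-$,
with a constant that does not depend on the degree of $z_\alpha$. From
$\langle f^K,(1-\fL)F^K\rangle=\langle\Phi,F^K\rangle$, letting $K\to\infty$
and then $\eps\to0$, we obtain
\[
 \langle f^K,(1-\fL_\infty)F\rangle\longrightarrow\langle\Phi,F\rangle .
\]
Thus $f^K\to(1-\fL_\infty)^{-1}\Phi$ weakly, and by compactness strongly.
Conjugation by $(-1)^\fN$ gives the same for $\fL$, and the Trotter-Kato
theorem gives the convergence of the semigroups.

Finally, let $g_j\to g$. We choose $K_j\to\infty$ so fast that for the
parameters $(K_j,g_j)$
\begin{equation}\label{eq:diagonal}
 \langle u_\alpha,(1-\fL)^{-1}u_\alpha\rangle
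 -\big(1+G(g_j)|k_\alpha|^2\big)^{-1}\longrightarrow0 .
\end{equation}
By what we have just shown, the first term converges to
$(1+G(g)|k_\alpha|^2)^{-1}$. So $G(g_j)\to G(g)$.
\end{proof}

The generator of~\eqref{eq:moll} is $\nu_N$ times the normalized generator of
type (M) with parameters $(N,g_N)$. So Proposition~\ref{prop:gauss} contains
part~(i) of Theorem~\ref{thm:moll}.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
If $\nu=\lambda=0$ we set $K=\nu_*=\eff=0$. Otherwise there is a unique $K>0$
with
\begin{equation}\label{eq:K}
 \nu_*:=\delta K^{2\theta-2}=\nu+\lambda K^{d/2-1} .
\end{equation}
With $g=\lambda K^{d/2-1}/\nu_*\in[0,1]$, the generator of~\eqref{eq:hyper} is
$\nu_*$ times the normalized generator of type (H). We define
$\eff=\nu_*G(g)$. The function $G$ is continuous and positive on $[0,1]$, so
$\eff\asymp\nu_*$. Equation~\eqref{eq:K} implies
$K\ge(\lambda/\delta)^{2/(4\theta-d-2)}$, and the reverse bound holds up to a
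constant if $g\ge\frac12$. If $g\le\frac12$, then $\nu_*\le2\nu$. This
proves~\eqref{eq:order}.

To prove convergence we may pass to a subsequence along which either
$K_j\to\infty$ and $g_j$ converges, or $K_j$ is bounded. In the first case the
semigroup of $u^j$ is $P^j_{\nu_{*,j}t}$, where $P^j$ is the normalized
semigroup. If $\bar\nu<\infty$, the claim follows from
Proposition~\ref{prop:gauss}. If $\bar\nu=\infty$, then for $t,T>0$ and
centered $F$ the contraction property gives
\[
 \limsup_j\|P^j_{\nu_{*,j}t}F\|\le\lim_j\|P^j_TF\|\le e^{-G(g)T}\|F\| .
\]
Letting $T\to\infty$, we obtain convergence to $U^\infty$.

In the second case~\eqref{eq:K} gives $\nu_j+\lambda_j\lesssim\delta_j$ and
$\bar\nu=0$. Let $\fL$ and $\gamma$ now belong to~\eqref{eq:hyper} itself. By
Lemma~\ref{lem:vertex}, every polynomial $F$ satisfies
$\|\fL F\|_{-\gamma}^2\lesssim_F\nu_j+\delta_j+\lambda_j^2/\delta_j\to0$.
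By~\eqref{eq:dense} the resolvents at $\eta=1$ converge to the identity, so
$u^j$ converges to $U^0$.
\end{proof}

\section{Strong coupling}

\subsection{Collapse of the mollified equation}

We are now in case (M), and we write $\omega=\hat\rho^2$. This function is
positive almost everywhere, because $\hat\rho$ is analytic, so
$\omega*\omega>0$. It has no exponential moment, since otherwise $\rho$ would
be real analytic. These are the only consequences of the compact support that
we use. The second half of the next proof is a short version of the argument
that a heavy tail cannot be negligible compared with the tail of its
convolution square, see~\cite{FK07}.

\begin{lem}\label{lem:tail}
We have $\displaystyle\int_{\RR^d}\frac{\omega(p)}{(\omega*\omega)(p)}\,dp=\infty$.
\end{lem}

\begin{proof}
Let $m(ds)=s^{d-1}\omega(s)\,ds$, where we regard $\omega$ as a function of
the radius. Let $X,X'$ be independent, with law proportional to
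$(1+s^{-1})m(ds)$. Fix $p$ with $|p|=r\ge1$. If $q$ is uniform on the sphere
of radius $s$, then the cosine of the angle between $p$ and $q$ has a bounded
density, since $d\ge3$. So $t=|p-q|$ has density at most $Ct/(rs)$. By
symmetry we may restrict the convolution to $s\le t$. There $s+t\ge r$ and
$t\ge r/2$, and we get
\[
 (\omega*\omega)(p)\lesssim r^{1-d}\iint\1_{s+t\ge r}\,\frac{m(ds)\,m(dt)}s
 \lesssim\PP(X+X'\ge r).
\]
Suppose that the integral in the lemma is finite. Then, as $r\to\infty$,
\[
 \PP(X\ge r)\lesssim\sup_{|p|\ge r}(\omega*\omega)(p)
 \int_{|p|\ge r}\frac\omega{\omega*\omega}=o\big(\PP(X+X'\ge r)\big).
\]
Choose $R$ such that $\PP(X\ge r)\le\frac19\PP(X+X'\ge r)$ for $r\ge R$. For
$L<\infty$ and $0\le b\le(\log2)/R$, the function
$\phi(b)=\EE[e^{b(X\wedge L)}]$ satisfies
\[
 \phi(b)=1+\int_0^Lbe^{br}\,\PP(X\ge r)\,dr
 \le e^{bR}+\tfrac19\EE\big[e^{b((X+X')\wedge L)}\big]
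 \le2+\tfrac19\phi(b)^2 .
\]
Hence $\phi(b)\notin(3,6)$. Since $\phi$ is continuous and $\phi(0)=1$, we
have $\phi(b)\le3$. Letting $L\to\infty$, we find that $\omega$ has an
exponential moment, a contradiction.
\end{proof}

\begin{lem}\label{lem:cobound}
Let $g_K\to\infty$. For every $\alpha$ and $\eps>0$ there is a microscopic
$z_\alpha$ in the second chaos with
$\limsup_{K\to\infty}\|\fL z_\alpha+u_\alpha\|_-\le\eps$.
\end{lem}

\begin{proof}
By linearity we may replace $u_\alpha$ by $u(\varphi)$ with $\varphi=ve_k$.
Let $Y=v\otimes k+k\otimes v$. By Lemma~\ref{lem:tail} there is a continuous
radial function $b$, compactly supported in $\RR^d\setminus\{0\}$, such that
\[
 0\le b\le\frac1{\omega*\omega}\qquad\text{and}\qquad I:=\int b\,\omega
 \quad\text{is as large as we wish.}
\]
Consider the regular kernel $f(p,q)=i\sqrt{b(p)b(q)}\,\Pi(p)Y\Pi(q)$. By
rotation invariance,
$\langle J_{Y'},f\rangle=c_dI|k|^2\langle v',v\rangle$ with $c_d>0$. We set
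\begin{equation}\label{eq:z}
 z=\big(g_Kc_dI|k|^2\big)^{-1}f^{K,k}.
\end{equation}
This sequence is microscopic, because $g_K\|z\|=O(K^{-1})$.

The component of $\fL z$ in degree two satisfies
$\|\fL_0z\|_-\le\|z\|_+=O(g_K^{-1})$. The operator $\fG$ is linear in $g_K$,
so for the other two components we can apply Lemma~\ref{lem:sample} with
coupling $1$. The component of degree one converges to $-u(\varphi)$, by the
choice of the constant in~\eqref{eq:z}. For the component of degree three,
\eqref{eq:kernel} and $|l|^2\le2(|p|^2+|l-p|^2)$ give
\begin{align*}
 \lim_{K\to\infty}\|\fG_+z\|_-^2
 &\lesssim_\varphi I^{-2}\iint b(l)^2\,\omega(l)\,
 \frac{|l|^2\,\omega(p)\,\omega(l-p)}{|p|^2+|l-p|^2}\,dp\,dl\\
 &\le2I^{-2}\int b^2\,\omega\,(\omega*\omega)\le\frac2I .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moll}]
It remains to prove (ii) and the divergence of $G$. Let $\fL$ be the
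normalized generator with parameters $(N,g_N)$. For a centered polynomial
$\Phi$ let $f^N=(1-\nu_N\fL^*)^{-1}\Phi$. It is centered, and
by~\eqref{eq:energy}
\begin{equation}\label{eq:energyN}
 \|f^N\|^2+\nu_N\langle f^N,[|k|^2]f^N\rangle=\re\langle f^N,\Phi\rangle .
\end{equation}
We claim that $\re\langle f^N,\Phi\rangle\to0$. If $\nu_N\to\infty$, this
follows from $[|k|^2]\ge1$ on centered functions. Otherwise $g_N\to\infty$,
and $\|f^N\|_+$ is bounded. For a polynomial $F$ let
$Z=\sum_\alpha z_\alpha\partial_\alpha F$, with $z_\alpha$ from
Lemma~\ref{lem:cobound}. Recall that
$-\fN=\sum_\alpha(\partial_\alpha^2-u_\alpha\partial_\alpha)$. So
Lemma~\ref{lem:product} and~\eqref{eq:mult}, in which the degrees are now
independent of $\eps$, give
\[
 \limsup_{N\to\infty}\|\fL Z+\fN F\|_-\lesssim_F\eps .
\]
On the other hand
$\langle f^N,\fL Z\rangle=\nu_N^{-1}\langle f^N-\Phi,Z\rangle\to0$, since
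$\|Z\|\to0$. Thus $\langle f^N,\fN F\rangle\to0$. Every centered polynomial
has the form $\fN F$, so the claim follows.

Conjugating by $(-1)^\fN$, we get the same for $f^N=(1-\nu_N\fL)^{-1}\Phi$,
and then $\|f^N\|\to0$ by~\eqref{eq:energyN}. Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
 \int_0^t\Phi(u^N_s)\,ds=\int_0^tf^N(u^N_s)\,ds+f^N(u^N_0)-f^N(u^N_t)+M_t,
\end{equation}
with a martingale that satisfies
$\EE[|M_t|^2]=2t\re\langle f^N,-\nu_N\fL f^N\rangle\le2t\re\langle f^N,\Phi\rangle$.
This proves~\eqref{eq:collapse} for polynomials. By stationarity and density
it holds for all $F\in L^2(\mu)$.

Finally, let $g_j\to\infty$ and choose $K_j$ as in~\eqref{eq:diagonal}. We
have just seen that the first term in~\eqref{eq:diagonal} tends to zero. Hence
$G(g_j)\to\infty$.
\end{proof}

\subsection{The Galerkin truncation}

If $\hat\rho$ has compact support, then $\|\fG_+z\|_-$ in the proof of
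Lemma~\ref{lem:cobound} is bounded, but we cannot make it small. Convergence
in probability supplies the missing smallness.

\begin{proof}[Proof of Theorem~\ref{thm:galerkin}]
After a change of time we have $\nu=1$ and $g_N\to\infty$. All limits are
taken along the given subsequence. For $\psi\in C_c^\infty(0,\infty)$, the
variables $\int\psi(t)u^N_\alpha(t)\,dt$ converge in probability. They are
bounded in $L^4$ by a multiple of $\|\psi\|_{L^1}$. So they converge in $L^2$,
and this extends to all $\psi\in L^1(\RR_+)$.

Let $f^N=(1-\fL)^{-1}u_\alpha$, and let $W_\beta$ be the Brownian motions that
make up $\Pi\xi$. As in the proof of Proposition~\ref{prop:exist}, $f^N$ is a
limit of polynomials in the graph norm, and It\^o's formula gives
\[
 \int_0^\infty e^{-t}u^N_\alpha(t)\,dt=f^N(u_0)
 +\sqrt2\sum_\beta|k_\beta|\int_0^\infty e^{-t}\partial_\beta f^N(u^N_t)\,dW_\beta(t).
\]
Consider the orthogonal projections onto stochastic integrals with respect to
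$(W_\beta)_{|k_\beta|\ge R}$. They converge strongly to zero as $R\to\infty$,
and therefore uniformly on the convergent sequence on the left hand side. By
the It\^o isometry,
\begin{equation}\label{eq:tight}
 \lim_{R\to\infty}\sup_N\,\langle f^N,[|k|^2\1_{|k|\ge R}]f^N\rangle=0 .
\end{equation}

We define $z_\alpha$ as in~\eqref{eq:z}, with a fixed nonzero $b\ge0$
supported in a small annulus on which $\hat\rho$ is continuous and positive.
The computations in degrees one and two are unchanged, and they give
\[
 \|\fL^*z_\alpha-u_\alpha+\fG_+z_\alpha\|_-\to0 .
\]
Lemma~\ref{lem:vertex} yields
$\|\fG_+z_\alpha\|_-\lesssim g_N\|z_\alpha\|_+\lesssim1$. Every triple of
momenta in $\fG_+z_\alpha$ contains one of modulus at least $cN$. Hence,
by~\eqref{eq:tight},
\[
 |\langle\fG_+z_\alpha,f^N\rangle|\lesssim
 \langle f^N,[|k|^2\1_{|k|\ge cN}]f^N\rangle^{1/2}\to0 .
\]
Moreover
$\langle\fL^*z_\alpha,f^N\rangle=\langle z_\alpha,f^N-u_\alpha\rangle\to0$,
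and $\|f^N\|_+$ is bounded. Therefore $\langle u_\alpha,f^N\rangle\to0$.
By~\eqref{eq:dynkin}, $\int_0^tu^N_\alpha(s)\,ds\to0$ for all $\alpha$ and
$t$, so the limit is zero.
\end{proof}

\subsection{Implication for fluctuating hydrodynamics}

For a fluid with temperature $T$ and density $\varrho$, the coupling
$\lambda$ in~\eqref{eq:LLNS} is a fixed multiple of $(k_BT/\varrho)^{1/2}$,
see~\cite[Section~6.2]{JP24}. It is therefore not a parameter that can be
tuned together with the cutoff.

Convergence to zero in probability is preserved if we replace the initial law
$\mu$ by any fixed law that is absolutely continuous with respect to it. By
the Cameron-Martin theorem this includes every finite-energy flow $h\in\HH$
with thermal fluctuations added to it. So at any positive temperature, however
small, removing the mollifier in~\eqref{eq:moll} brings every such flow to
rest instantly. By Theorem~\ref{thm:hyper} the same happens when the
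hyperviscosity is removed, and there lowering the bare viscosity, even to
zero, does not prevent it.

With the dissipation scale $K$ from~\eqref{eq:K}, our estimate of the
viscosity reads
\[
 \eff\asymp\sqrt{\nu^2+\lambda^2K^{d-2}} .
\]
Formulas of this shape were conjectured in~\cite{JP24} and derived from a
one-loop renormalization group equation in~\cite{HRRS26}. The exact formula
of~\cite{JP24} fails in $d=3$, as shown in~\cite{KRYZ25}. For the hyperviscous
equation the order of magnitude is nevertheless correct for all values of the
parameters, provided that the cutoff is understood as the frequency $K$ at
which dissipation takes over from advection. In particular,
$\eff\gtrsim\lambda K^{d/2-1}$ whatever the bare viscosity is. This is a lower
bound on the viscosity of the kind predicted in~\cite{KMR11}, and it means that
a given measured viscosity is compatible only with a bounded dissipation scale
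$K$.

\end{document}
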